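\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Gd}{\mathfrak{d}}
\newcommand{\Gn}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\IP}[1]{\langle #1 \rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}

\begin{document}

\title{Traces in generalized K\"ahler Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of Cavalcanti's theorem that a nilpotent Lie algebra $\Gg$ with a generalized K\"ahler structure, twisted by any closed 3-form, is abelian. A trace computation shows that both generalized complex structures preserve the center of $\Gg\oplus\Gg^*$. Unless the bracket is zero, this contradicts the positivity of the metric.
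\end{abstract}

\section*{Introduction}

A nilpotent Lie algebra which carries a K\"ahler structure must be abelian \cite{Han57,BG88,Has89}. Cavalcanti \cite[Theorem 4.1]{Ca07} extended this classical fact to the generalized K\"ahler structures of Gualtieri \cite{Gu03}. His theorem shows that tori are the only nilmanifolds with invariant generalized K\"ahler structures. Among solvmanifolds, by contrast, there are non-K\"ahler examples \cite{FT07,BF24}.

Although the statement concerns two endomorphisms of a finite dimensional vector space, its proof in \cite{Ca07} takes a good deal of theory. Gualtieri's Hodge theory \cite{Gu04}, the triviality of the canonical bundle \cite{CG04} and the argument of \cite{DGMS75} are combined to show that a certain differential graded algebra is formal. Hasegawa's obstruction to formality \cite{Has89} then forces the generalized complex structures to be abelian, and a separate lemma deals with that case. For compact nilmanifolds one could instead combine \cite{CG04} with the rigidity of generalized Calabi--Yau metrics \cite{AFSU22} and Milnor's curvature results \cite{Mi76}, but this also rests on substantial theorems. We are not aware of an earlier elementary proof.

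Here we prove the theorem directly from the definitions. As in \cite{Ca07}, we regard a generalized K\"ahler structure as a pair of complex structures $\J_1,\J_2$ on the nilpotent Lie algebra $\Gg\oplus\Gg^*$. The main observation is that if $z$ is central in this algebra, then the operator $D=\ad_{\J_1z}$ has adjoint $\J_2D\J_2$ for the generalized K\"ahler metric. The squared norm of $D$ is therefore $\tr(\J_2D\J_2D)$, and this trace vanishes by nilpotency and the integrability of $\J_2$. So the center is preserved by $\J_1$, and likewise by $\J_2$, and the theorem follows in a few lines.

Two ingredients come from earlier work. The plan of showing that a complex structure preserves the center, and then contradicting positivity on a central element of the derived algebra, was used by Enrietti, Fino and Vezzoni for symplectic forms taming a complex structure \cite[Section 3]{EFV12}. They also use that $\ad_{Jz}$ commutes with $J$ when $z$ is central, but they work on $\Gg$ itself and obtain invariance of the center from the torsion of the Bismut connection. The identity $\tr(J\,\ad_x)=0$ on a nilpotent Lie algebra is \cite[Lemma 2.2]{BDV09}, and the use of such traces goes back to Koszul \cite{Ko55} and Hano \cite{Han57}. We include a short proof of this identity, so that the argument depends on no quoted result. In particular, the formality theorem of \cite{Ca07} for compact manifolds is neither used nor reproved.

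\section{Complex structures and traces}

This section contains the trace computation, which involves a single complex structure and no metric. All Lie algebras are real and finite dimensional.

\begin{definition}
A {\it complex structure} on a Lie algebra $\Gn$ is a linear map $J:\Gn\to\Gn$ with $J^2=-1$ whose $i$-eigenspace $L$ is a subalgebra of $\Gn_\C=\Gn\otimes\C$.
\end{definition}

For $x,y\in\Gn$, the condition $[x-iJx,y-iJy]\in L$ reads
$$[Jx,Jy]-J[Jx,y]=[x,y]+J[x,Jy].$$
In terms of the operators $\ad_x=[x,\cdot\,]$, this is
\begin{equation}\label{eq:integrability}
\ad_{Jx}\,J-J\,\ad_{Jx}=\ad_x+J\,\ad_x\,J.
\end{equation}

\begin{lemma}\label{lem:trace}
If $J$ is a complex structure on a nilpotent Lie algebra $\Gn$, then
$$\tr(J\,\ad_x\,J\,\ad_x)=0\qquad\mbox{for all }x\in\Gn.$$
\end{lemma}

\begin{proof}
For $y\in L$, the operator $\ad_y$ preserves $L$ and induces nilpotent operators on $L$ and on $\Gn_\C/L$. On these spaces $J$ acts by the scalars $i$ and $-i$, so $\tr(J\,\ad_y)=0$. The same holds for $y\in\overline{L}$ by conjugation, and hence for every $y\in\Gn_\C$ by linearity.

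Now multiply \eqref{eq:integrability} on the right by $\ad_x$ and take traces. Since $\ad_x$ is nilpotent, $\tr(\ad_x^2)=0$, and we are left with
\[
\tr(J\,\ad_x\,J\,\ad_x)=\tr\big(J(\ad_x\,\ad_{Jx}-\ad_{Jx}\,\ad_x)\big)=\tr(J\,\ad_{[x,Jx]})=0.\qedhere
\]
\end{proof}

\section{Generalized K\"ahler structures}

In this section we fix the definitions, which are those of \cite{Gu03,Ca07}, and check the standard properties of the Courant bracket that we need.

Let $\Gg$ be a Lie algebra and let $H\in\wedge^3\Gg^*$ be closed. The space $\Gd=\Gg\oplus\Gg^*$ carries the {\it natural pairing} and the {\it Courant bracket}
\begin{align*}
\IP{X+\xi,Y+\eta}&=\tfrac12\big(\eta(X)+\xi(Y)\big),\\
\Cour{X+\xi,Y+\eta}&=[X,Y]+\mathcal{L}_X\eta-\mathcal{L}_Y\xi+H(X,Y,\cdot\,),
\end{align*}
where $\mathcal{L}_X\eta=-\eta([X,\cdot\,])$ is the coadjoint action. This construction is also known as a $T^*$-extension \cite{Bo97}. It has three well known properties.

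\begin{enumerate}
\item[(a)] {\it $\Gd$ is a Lie algebra.} If one of the three arguments lies in $\Gg^*$, the Jacobi identity holds because $\mathcal{L}$ is a representation. For $X,Y,Z\in\Gg$, the cyclic sum of $\Cour{X,\Cour{Y,Z}}$ is $dH(X,Y,Z,\cdot\,)=0$.

\item[(b)] {\it Each operator $\ad_a=\Cour{a,\cdot\,}$, $a\in\Gd$, is skew for the pairing.} Indeed, $2\IP{\Cour{X+\xi,Y+\eta},Z+\zeta}$ equals the totally skew expression
$$\xi([Y,Z])+\eta([Z,X])+\zeta([X,Y])+H(X,Y,Z).$$

\item[(c)] {\it If $\Gg$ is nilpotent, so is $\Gd$.} The operator $\ad_{X+\xi}$ acts on $\Gd/\Gg^*=\Gg$ as $[X,\cdot\,]$ and on $\Gg^*$ as minus the transpose of this map. So if $\Gg$ is $s$-step nilpotent, any product of $s$ such operators maps $\Gd$ into $\Gg^*$ and annihilates $\Gg^*$. Any product of $2s$ of them is therefore zero.
\end{enumerate}

\begin{definition}
A {\it generalized K\"ahler structure} on $(\Gg,H)$ consists of two commuting complex structures $\J_1,\J_2$ on the Lie algebra $\Gd$, both orthogonal for the natural pairing, such that the bilinear form
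$$(u,v)=\IP{\J_1\J_2u,v}$$
is positive definite.
\end{definition}

Being orthogonal with square $-1$, each $\J_k$ is skew for the pairing. Since the two commute, $\J_1\J_2$ is symmetric, and so $(\cdot,\cdot)$ is a Euclidean inner product on $\Gd$. Notice that the definition is unchanged when $\J_1$ and $\J_2$ are interchanged.

\section{Nilpotent Lie algebras}

We now prove the theorem by recognizing the trace in Lemma \ref{lem:trace} as a squared norm.

\begin{theorem}[Cavalcanti \cite{Ca07}]
Let $\Gg$ be a nilpotent Lie algebra and let $H\in\wedge^3\Gg^*$ be closed. If $(\Gg,H)$ has a generalized K\"ahler structure, then $\Gg$ is abelian and $H=0$.
\end{theorem}

\begin{proof}
We first show that $\J_1$ and $\J_2$ preserve the center of $\Gd$. Let $z$ be central and put $D=\ad_{\J_1z}$. As $\ad_z=0$, equation \eqref{eq:integrability} says that $D$ commutes with $\J_1$. By (b), $D$ is skew for the pairing, so for all $u,v\in\Gd$
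$$(Du,v)=-\IP{u,D\J_1\J_2v}=-\IP{u,\J_1D\J_2v}=(u,\J_2D\J_2v).$$
Thus the adjoint of $D$ for the Euclidean inner product is $D^*=\J_2D\J_2$. By (c) we may apply Lemma \ref{lem:trace} to $\Gd$, with $J=\J_2$ and $x=\J_1z$, and we get
$$\tr(D^*D)=\tr(\J_2D\J_2D)=0.$$
Hence $D=0$, that is, $\J_1z$ is central. Interchanging the two structures shows that $\J_2z$ is central as well.

Suppose now that $\Gd$ is not abelian. Take $z\neq0$ in the last nonzero term of its lower central series, so that $z$ is central and lies in $\Cour{\Gd,\Gd}$. By the first part, $w=\J_1\J_2z$ is central, and (b) gives
$$\IP{w,\Cour{a,b}}=-\IP{\Cour{a,w},b}=0\qquad\mbox{for all }a,b\in\Gd.$$
Since $z$ is a sum of brackets, $(z,z)=\IP{w,z}=0$, which contradicts positivity.

Therefore $\Gd$ is abelian. As $\Cour{X,Y}=[X,Y]+H(X,Y,\cdot\,)$ for $X,Y\in\Gg$, both the bracket of $\Gg$ and $H$ vanish.
\end{proof}

The splitting $\Gd=\Gg\oplus\Gg^*$ entered only through (a)--(c) and in the last sentence of the proof. So the argument shows more generally that a nilpotent Lie algebra with an invariant nondegenerate symmetric pairing, of any signature, is abelian if it has two commuting orthogonal complex structures for which $\IP{\J_1\J_2\,\cdot,\cdot}$ is positive definite.

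\begin{thebibliography}{99}

\bibitem{AFSU22} V.~Apostolov, X.~Fu, J.~Streets and Y.~Ustinovskiy, {\it The generalized K\"ahler Calabi--Yau problem}, arXiv:2211.09104.

\bibitem{BDV09} M.~L.~Barberis, I.~G.~Dotti and M.~Verbitsky, {\it Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry}, Math. Res. Lett. {\bf 16} (2009), 331--347. arXiv:0712.3863.

\bibitem{BG88} C.~Benson and C.~S.~Gordon, {\it K\"ahler and symplectic structures on nilmanifolds}, Topology {\bf 27} (1988), 513--518.

\bibitem{Bo97} M.~Bordemann, {\it Nondegenerate invariant bilinear forms on nonassociative algebras}, Acta Math. Univ. Comenian. {\bf 66} (1997), 151--201.

\bibitem{BF24} B.~Brienza and A.~Fino, {\it SKT solvable Lie algebras with codimension two nilradical}, arXiv:2407.02189.

\bibitem{Ca07} G.~R.~Cavalcanti, {\it Formality in generalized K\"ahler geometry}, Topology Appl. {\bf 154} (2007), 1119--1125. arXiv:math/0603596.

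\bibitem{CG04} G.~R.~Cavalcanti and M.~Gualtieri, {\it Generalized complex structures on nilmanifolds}, J. Symplectic Geom. {\bf 2} (2004), 393--410.

\bibitem{DGMS75} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, {\it Real homotopy theory of K\"ahler manifolds}, Invent. Math. {\bf 29} (1975), 245--274.

\bibitem{EFV12} N.~Enrietti, A.~Fino and L.~Vezzoni, {\it Tamed symplectic forms and strong K\"ahler with torsion metrics}, J. Symplectic Geom. {\bf 10} (2012), 203--223. arXiv:1002.3099.

\bibitem{FT07} A.~Fino and A.~Tomassini, {\it Non-K\"ahler solvmanifolds with generalized K\"ahler structure}, arXiv:math/0702164.

\bibitem{Gu03} M.~Gualtieri, {\it Generalized complex geometry}, D.Phil. thesis, University of Oxford, 2003. arXiv:math/0401221.

\bibitem{Gu04} M.~Gualtieri, {\it Generalized geometry and the Hodge decomposition}, arXiv:math/0409093.

\bibitem{Han57} J.~Hano, {\it On Kaehlerian homogeneous spaces of unimodular Lie groups}, Amer. J. Math. {\bf 79} (1957), 885--900.

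\bibitem{Has89} K.~Hasegawa, {\it Minimal models of nilmanifolds}, Proc. Amer. Math. Soc. {\bf 106} (1989), 65--71.

\bibitem{Ko55} J.-L.~Koszul, {\it Sur la forme hermitienne canonique des espaces homog\`enes complexes}, Canad. J. Math. {\bf 7} (1955), 562--576.

\bibitem{Mi76} J.~Milnor, {\it Curvatures of left invariant metrics on Lie groups}, Adv. Math. {\bf 21} (1976), 293--329.

\end{thebibliography}

\end{document}
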